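\documentclass[12pt,notitlepage]{amsart}
\usepackage{amssymb}

\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ox}{\otimes}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{subsct}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[Limit Weierstrass schemes]
{The limit Weierstrass schemes\\ of a generalized linear system}
\author{Claude}
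\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\I,\epsilon)$ be a strongly nondegenerate generalized linear system on a
Gorenstein curve $C$ in characteristic 0. Esteves and Nogueira proved that the
limit of the Weierstrass divisors along any degeneration to $(\I,\epsilon)$ has a
prescribed cycle and contains a prescribed subscheme. We show that the limit is
also contained in a second prescribed subscheme, and prove a converse. If the
singularities of $C$ are planar of multiplicity at most 3, and the Petri map is
injective, then every subscheme satisfying the three conditions is a limit of
Weierstrass divisors of smooth curves. The bound 3 is optimal. At planar points of
any multiplicity the converse still holds if the sheaf is curvilinear, or if the
point is unibranch and the rank of the system is at least $2\delta-1$.
\end{abstract}

\maketitle

\section{Introduction}

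When smooth curves degenerate to a singular curve $C$, their linear systems may
degenerate to a space of sections $\epsilon\colon V\to\Gamma(C,\I)$ of a
torsion-free, rank-1 sheaf $\I$ that is not invertible. Such generalized linear
systems occur already in Kleiman's work \cite{Kl} on the Brill--Noether theorem.
The Weierstrass divisors degenerate as well, to a finite subscheme of $C$, which
we call a \emph{limit Weierstrass scheme} of $(\I,\epsilon)$. We ask which
subschemes arise in this way.

Assume that the characteristic is zero, that $C$ is Gorenstein, and that the system
has rank $r$ and is nondegenerate on each component of $C$. If $\I$ is invertible,
there is only one possible limit; this goes back to Lax \cite{Lax}. For arbitrary
$\I$, Esteves and Nogueira constructed a cycle $R(\I,\epsilon)$ and a subscheme
$Z(\I,\epsilon)$, and showed that each limit has the former as its cycle and
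contains the latter; see \cite{EN}, Thm.~8.4. For one pencil on a nodal cubic they
verified by computer that all subschemes with these two properties occur; see
\cite{EN}, Ex.~8.6. We know of no general result on the sufficiency of their
conditions.

We introduce a second subscheme, $Z^+(\I,\epsilon)$, and show that every limit $W$
satisfies
$$
[W]=R(\I,\epsilon)\quad\text{and}\quad
Z(\I,\epsilon)\subseteq W\subseteq Z^+(\I,\epsilon).
$$
Our main result, Theorem \ref{main}, is the converse. Suppose that $C$ is locally
planar and that the Petri map of $(\I,\epsilon)$ is injective, as it is when
$H^1(C,\I)=0$. If all points of $C$ have multiplicity at most 3, then \emph{every}
subscheme $W$ as above is a limit of Weierstrass divisors of smooth curves. This
determines the limits for all sheaves and all ranks, in particular on curves with
simple singularities. The hypothesis on the Petri map is used only to make the
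sections follow a deformation of the sheaf.

The theorem also allows points of any multiplicity, provided that $\I$ is locally
isomorphic there to the ideal of a curvilinear scheme, or that the point is
unibranch with delta invariant $\delta$ and $r\geq 2\delta-1$. In the latter case,
if $\I$ is not invertible at the point, the cycle is the only constraint on the
limit there. For this last assertion the bound $2\delta-1$ is sharp for every
unibranch planar singularity; see Remark \ref{rmk}.

The range of multiplicities cannot be enlarged. At double points the two conditions
of Esteves and Nogueira suffice. At an ordinary triple point they do not, and at an
ordinary point of any higher multiplicity not even the three conditions do, whatever
the rank $r\geq1$; see Example \ref{example}. Thus points of multiplicity at least 4
impose further conditions on the limits. We do not know a complete list of them.

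The problem is local, and amounts to finding the limits of the $(r+1)$-th powers of
invertible sheaves converging to $\I$. At nodes, such limits are familiar from the
theory of roots of line bundles, \cite{Ja} and \cite{CCC}, and from Ran's description
of the Hilbert scheme \cite{Ra}. To go further we prove an incidence theorem,
Theorem \ref{dominance}, for the components of the locus of subschemes of the plane
supported on a line. These components appear in \cite{Na}, Chapter 9, and in
\cite{Lu}. The incidence theorem extends Brian\c con's theorem \cite{Br} that
punctual subschemes are limits of curvilinear ones. Related deformations, of ideals
on ribbons and of particular ideals on thicker curves, were found by Chen and Kass
\cite{CK} and by Savarese \cite{Sa}. For unibranch points we follow Rego's analysis
\cite{Re} of the boundary of the compactified Jacobian. For triple points we count
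lattices with invariant flags, in the spirit of \cite{KL}.

The paper is organized as follows. Section \ref{frac} formulates the local problem
and gives the necessary conditions. Section \ref{line} contains the incidence
theorem, which Section \ref{planar} applies to curvilinear sheaves. Sections
\ref{uni} and \ref{triple} deal with unibranch points and triple points.
In Section \ref{limits} we return to linear systems and prove Theorem \ref{main}.

\section{Fractional ideals and their limit powers}\label{frac}

\begin{subsct}
{\it Terminology.} We work over an algebraically closed field $k$ of characteristic
zero, and fix an integer $n\geq1$. A \emph{curve} is reduced and, unless said
otherwise, projective. The cycle of a finite scheme $Z$ is denoted by $[Z]$. A finite
scheme is \emph{curvilinear} if its tangent spaces have dimension at most 1.

We denote by $A$ the complete local ring of a Gorenstein curve at a closed point, by
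$\m$ its maximal ideal, by $K$ its total ring of fractions and by $\wt A$ its
normalization. Put $\delta:=\dim_k\wt A/A$. We say that $A$ is \emph{planar} if
$A\cong k[[x,y]]/(f)$.
\end{subsct}

\begin{subsct}\label{adm}
{\it Admissible ideals.} A \emph{fractional ideal} is a finitely generated
$A$-submodule $I\subset K$ containing a unit of $K$. Its \emph{dual} is
$I^*:=(A:I)$. Its \emph{index} is
$$
\ind I:=\dim_kA/N-\dim_kI/N,
$$
for any fractional ideal $N\subseteq A\cap I$. We have $\ind gI=\ind gA+\ind I$ for
each unit $g$ of $K$. As $A$ is Gorenstein, $\Ext^1_A(I,A)=0$, $I^{**}=I$ and
$\ind I^*=-\ind I$. As the characteristic is zero, $I^n$ is generated by the $n$-th
powers of the elements of $I$.

We call a fractional ideal $J$ \emph{admissible} for $I$ if
\begin{equation}\label{admeq}
\ind J=n\ind I,\qquad I^n\subseteq J,\qquad (I^*)^n\subseteq J^*.
\end{equation}
The conditions are unchanged if $(I,J)$ is replaced by $(gI,g^nJ)$. If $I$ is
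principal, only $I^n$ is admissible. If $I\subseteq A$, then $1\in I^*$, and so each
admissible $J$ satisfies $J\subseteq I\subseteq A$.
\end{subsct}

\begin{lemma}\label{double}
If $A$ is planar of multiplicity $2$, the third condition in \eqref{admeq} follows
from the first two.
\end{lemma}

\begin{proof}
Write $A=k[[x]][y]/(y^2-q(x))$, and let $\sigma$ be the involution $y\mapsto-y$. The
dual of a fractional ideal is its dual $k[[x]]$-lattice for the pairing
$\langle a,b\rangle$ given by the coefficient of $y$ in $ab$. Now
$\langle\sigma a,b\rangle$ is the determinant of $a,b$ in the basis $1,y$. On a basis
of $I$ this determinant has order $\ind I$. So $I^*=x^{-\ind I}\sigma(I)$, and
likewise for $J$. The claim follows.
\end{proof}

\begin{subsct}\label{limpow}
{\it Limit powers.} A \emph{deformation} of $(A,I)$ consists of a complete Noetherian
local $k[[t]]$-algebra $\bA$ and a finitely generated $\bA$-module $\bI$, both flat
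over $k[[t]]$, reducing to $A$ and $I$ modulo $t$, such that $\bI[1/t]$ is invertible
over $\bA[1/t]$.

Let $\bK$ be the localization of $\bA$ at the elements that reduce to
nonzerodivisors. Then $\bK/t\bK=K$ and $\bA[1/t]\cap\bK=\bA$. By flatness,
$\bI\ox\bK$ is free of rank 1. So $I\subset K$ lifts to an embedding
$\bI\subset\bK$, unique up to a unit congruent to 1 modulo $t$. Put
$$
\bJ:=\bI^n[1/t]\cap\bK,
$$
and let $J\cong\bJ/t\bJ$ be its image in $K$. We call $J$ the \emph{limit power} of
$I$ along the deformation. The limit power of $gI$ along the same deformation is
$g^nJ$.

Since $\Ext^1_{\bA}(\bI,A)=\Ext^1_A(I,A)=0$, Nakayama's lemma gives
$\Ext^1_{\bA}(\bI,\bA)=0$. Thus each map $I\to A$ lifts to a map $\bI\to\bA$. In
particular, if $I\subseteq A$, we may take $\bI$ to be the ideal of a subscheme
$\mathcal Y$, finite and flat over $k[[t]]$. Its generic fiber is a Cartier divisor,
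and $\bJ$ is the ideal of the closure of $n$ times this divisor.
\end{subsct}

\begin{proposition}\label{necessary}
Every limit power of $I$ is admissible for $I$.
\end{proposition}

\begin{proof}
We may assume $\bI\subseteq\bA$. Then $\bA/\bJ$ is free of rank $n\ind I$ over
$k[[t]]$, and $\bI^n\subseteq\bJ$. This gives the first two conditions. Lift
$h\in I^*$ to $\wt h\in\bK$ with $\wt h\bI\subseteq\bA$. Then
$\wt h^n\bJ\subseteq\bA[1/t]\cap\bK=\bA$, and so $h^n\in J^*$.
\end{proof}

\section{Subschemes supported on a line}\label{line}

\begin{subsct}\label{strata}
{\it Jordan types.} Let $H^N$ be the Hilbert scheme of subschemes of length $N$ of
the plane with coordinates $x,y$, and $\Sigma$ the line $x=0$. We denote the ideal of
$Z\in H^N$ by $I_Z$, and call $Z$ \emph{punctual} if it is supported at the origin.

If $Z$ is supported on $\Sigma$, its \emph{type} is the partition of $N$ given by the
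Jordan blocks of multiplication by $x$ on $\O_Z$. The number of parts is the length of
$Z\cap\Sigma$. For a partition $\lambda$, let $S_\lambda\subset H^N$ be the locus of
subschemes of type $\lambda$, let $S^0_\lambda$ be the locus of the punctual ones, and
let $L_\lambda$ be the closure of $S_\lambda$. If $\lambda$ has $j$ parts, then
$S_\lambda$ and $S_\lambda^0$ are irreducible, and
\begin{equation}\label{dimS}
\dim S_\lambda=N,\qquad\dim S^0_\lambda=N-j.
\end{equation}

This is well known; compare \cite{Ba}. Indeed, fix a nilpotent matrix of type
$\lambda$, and let $E$ be its centralizer algebra. Then $S_\lambda$ is the set of
orbits of the unit group of $E$, acting freely on the open subset of $E\times k^N$
formed by a matrix for $y$ and a vector generating $k^N$ under both matrices. Modulo
its radical, $E$ is a product of matrix algebras whose sizes add up to $j$. So the
nilpotent elements of $E$ form an irreducible subvariety of codimension $j$. As
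$S^0_\lambda$ contains a monomial subscheme, the assertions follow.

The general $Z\in S_\lambda$ meets $\Sigma$ in $j$ distinct points, as this is a
nonempty open condition. Its local rings at these points are the
$k[x]/(x^{\lambda_i})$.

A finite flat family over $k[[t]]$ with punctual special fiber is given by a quotient
of $k[[x,y,t]]$. So we may construct such families in formal coordinates.
\end{subsct}

\begin{lemma}\label{two}
Let $b_1\geq b_2\geq1$, $c_1>b_1$ and $c_2\geq0$, with $b_1+b_2=c_1+c_2=N$. Then
$S^0_{(b_1,b_2)}\subseteq L_{(c_1,c_2)}$.
\end{lemma}

\begin{proof}
It is enough to consider the general $Z\in S^0_{(b_1,b_2)}$.

A punctual curvilinear scheme whose type has two parts has ideal
$(x-y^2e(y),y^N)$, with $e(0)\neq0$. Its type is
$(\lceil N/2\rceil,\lfloor N/2\rfloor)$. Thus, if $b_1-b_2\leq1$, the general $Z$ has
this form. It is the limit of the schemes of type $(c_1,c_2)$ with ideals
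$$
\big(x-y(y-t)e(y),\ y^{c_1}(y-t)^{c_2}\big).
$$

Assume now $b_1-b_2\geq2$. Then no member of $S^0_{(b_1,b_2)}$ is curvilinear, so all
their ideals lie in $(x,y)^2$. Let $u,v$ be formal coordinates with $x=u+v$, and
consider an ideal
\begin{equation}\label{node}
(uv,\ u^p+\gamma v^q),\qquad p\geq q\geq2,\quad\gamma\in k^*.
\end{equation}
Modulo it, $x^i=u^i+v^i$ for $i\geq1$. So its type is $(p+1,q-1)$, except when $p=q$
and $\gamma=1$, in which case it is $(p,p)$.

Hence some member of $S^0_{(b_1,b_2)}$ has its ideal generated at the origin by two
elements, one of which defines a node with both branches transversal to $\Sigma$. This
is an open condition on $S^0_{(b_1,b_2)}$, so it holds for the general $Z$. Multiplying
the equations $u,v$ of the branches by units, we obtain $x=u+v$. Then $Z$ is given by
\eqref{node}, with $p=b_1-1$ and $q=b_2+1$, and $\gamma\neq1$ if $p=q$. Notice that
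$c_1>q>c_2$.

Choose $\kappa\in k$ with $(-1)^N\kappa^{c_1-q}=\gamma$, and put
$\alpha:=\kappa t^{q-c_2}$ and $\beta:=t^{c_1-q}$. We have $\alpha\neq\beta$, as
equality would force $p=q$ and $\gamma=1$. So the conic $uv=\alpha\beta$ over $k((t))$
meets the line $u+v=\alpha+\beta$ transversally, at $P_1:=(\alpha,\beta)$ and
$P_2:=(\beta,\alpha)$. On the conic, $c_1P_1+c_2P_2$ is the divisor of
$$
g:=u^{-q}(u-\alpha)^{c_1}(u-\beta)^{c_2}
=\gamma v^{-p}(v-\beta)^{c_1}(v-\alpha)^{c_2}.
$$
Write $g$ as a linear combination of $1,u,\dots,u^p,v,\dots,v^q$. The first expression
gives the coefficients of the $u^i$, and the second those of the $v^i$. They lie in
$k[[t]]$, and $g\equiv u^p+\gamma v^q$ modulo $t$. Thus the limit of $c_1P_1+c_2P_2$ is
contained in $Z$, and equals $Z$ since the lengths agree. Translation by
$(-\alpha,-\beta)$ does not change the limit, and takes $c_1P_1+c_2P_2$ into
$S_{(c_1,c_2)}$.
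\end{proof}

\begin{theorem}\label{dominance}
If $\mu\leq\lambda$ in the dominance order, then $S^0_\mu\subseteq L_\lambda$.
\end{theorem}

\begin{proof}
One goes from $\mu$ to $\lambda$ by moves that replace two parts $a_1\geq a_2\geq1$
with $a_1+1$ and $a_2-1$. Let $a$ be a partition with parts $a_1,\dots,a_j$, listed in
any order with $a_1\geq a_2$, and let $a'$ be the result of the move. It suffices to
show that each punctual $Z_0\in L_a$ lies in $L_{a'}$.

Let $\wt L\subset H^N\times\Sigma^j$ be the closure of the set of $(Z,P_1,\dots,P_j)$,
where the $P_i=(0,y_i)$ are distinct and $\O_{Z,P_i}=k[x]/(x^{a_i})$. It is irreducible
of dimension $N$, and maps finitely onto $L_a$. The following closed conditions hold at
its general point, and hence at all its points:
\begin{enumerate}
\item $[Z]=\sum a_i[P_i]$;
\item $Z$ contains the divisor $P_1+\dots+P_j$ of $\Sigma$;
\item $x^{a_1}\prod_{i\geq3}(y-y_i)^{a_i}\in I_Z$.
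\end{enumerate}
By (2), if a point $Q$ appears $j_Q$ times among the $P_i$, the type of $Z$ at $Q$ has
at least $j_Q$ parts. By (1) and \eqref{dimS}, the fibers of $\wt L\to\Sigma^j$ have
dimension at most $N-j$. In each fiber, the locus where some type has more than $j_Q$
parts has dimension less than $N-j$.

A point of $\wt L$ above $Z_0$ lies on the hypersurface $y_1=y_2$. Let $T$ be an
irreducible component of this hypersurface through it. Then $\dim T=N-1$. By the bounds
above, $T$ dominates the hyperplane $y_1=y_2$ of $\Sigma^j$. Moreover, at the general
point of $T$, the type of $Z$ has one part at each $P_i$ with $i\geq3$, and two parts
$b_1\geq b_2$ at $P_1=P_2$. By (3), $b_1\leq a_1$. By Lemma \ref{two}, the component of
$Z$ at $P_1$ lies in $L_{(a_1+1,a_2-1)}$, and so $Z\in L_{a'}$. Since $L_{a'}$ is
closed, $Z_0\in L_{a'}$.
\end{proof}

\section{Limit powers on planar curves}\label{planar}

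\begin{subsct}\label{Lambda}
{\it The power correspondence.} Let $\Lambda^\circ\subset H^j\times H^{nj}$ be the set
of pairs $(Y,Z)$ with $Y$ reduced, $Z$ curvilinear and $[Z]=n[Y]$. Let $\Lambda$ be its
closure; we omit $j$ from the notation. It is irreducible of dimension $(n+1)j$. Each
$(Y,Z)\in\Lambda$ satisfies the closed conditions
\begin{equation}\label{closed}
[Z]=n[Y]\quad\text{and}\quad I_Y^n\subseteq I_Z.
\end{equation}
As the Hilbert--Chow maps are proper, so are both projections of $\Lambda$.

A pair lies in $\Lambda$ if and only if it is the special fiber of a family over
$k[[t]]$ with generic fiber in $\Lambda^\circ$. Hence membership in $\Lambda$ can be
checked separately at each point of the support, and in any formal coordinates.

Let $A=k[[x,y]]/(f)$. In any deformation, $\bA=k[[x,y,t]]/(F)$ for a lifting $F$ of $f$.
We call the deformation a \emph{smoothing} if $(F,F_x,F_y)$ contains a power of $t$.
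\end{subsct}

\begin{lemma}\label{equiv}
Let $A=k[[x,y]]/(f)$, and let $I,J\subseteq A$ be the ideals of punctual subschemes
$Y,Z$. Then $J$ is a limit power of $I$ if and only if $(Y,Z)\in\Lambda$. In that case
it is the limit power along a smoothing. Moreover, $I$ has at least one limit power.
\end{lemma}

\begin{proof}
If $J$ is a limit power, then $\bI$ and $\bJ$ define a family of pairs with special
fiber $(Y,Z)$. At each point of the geometric generic fiber, the two ideals have the
form $(F,G)$ and $(F,G^n)$. We may replace $F$ and $G$ by polynomials without changing
these ideals. Then $(F-\alpha,G-\beta)$ and $(F-\alpha,(G-\beta)^n)$ define flat
deformations with parameters $\alpha,\beta$. Their generic member lies in
$\Lambda^\circ$, because the map $(F,G)$ is generically \'etale. So $(Y,Z)\in\Lambda$.

Conversely, let $(\mathcal Y,\mathcal Z)$ be a family over $k[[t]]$ with special fiber
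$(Y,Z)$ and generic fiber in $\Lambda^\circ$. By finite determinacy we may assume that
$f$ is a polynomial. Let $M$ be the $k[[t]]$-module of polynomials in $x,y$ of degree at
most $d$ vanishing on $\mathcal Z$. For large $d$, it generates the ideal of
$\mathcal Z$ and contains a lifting of $f$. The liftings of $f$ form a coset of $tM$, so
they are Zariski dense in $M[1/t]$. By Bertini's theorem, and because the generic fiber
of $\mathcal Z$ is curvilinear, one of them, $F$, defines a smooth affine curve over
$k((t))$. On this curve the generic fiber of $\mathcal Z$ is $n$ times that of
$\mathcal Y$. Thus $F$ and $\mathcal Y$ give a smoothing with limit power $J$.

Finally, each $Y$ is the special fiber of a family $\mathcal Y$ with reduced generic
fiber, by \cite{Fo}. Choosing $F$ in the ideal of $\mathcal Y$ in the same way, we get a
smoothing of $(A,I)$.
\end{proof}

\begin{proposition}\label{curv}
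Let $Y\in H^j$ be either curvilinear or defined by $(x,y)^2$. Then $(Y,Z)\in\Lambda$ for
every $Z$ satisfying \eqref{closed}.
\end{proposition}

\begin{proof}
In the first case we may assume that $Y$ is punctual and $I_Y=(x,y^j)$. Since
$x^n\in I_Z$, the type of $Z$ is dominated by $(n,\dots,n)$. By Theorem \ref{dominance},
$Z$ is a limit of general members $Z_t$ of $S_{(n,\dots,n)}$. The pairs
$(Z_t\cap\Sigma,Z_t)$ lie in $\Lambda^\circ$ and tend to $(Y,Z)$.

In the second case $Z$ has length $3n$ and $x^{2n}\in I_Z$. So its type is dominated by
$(2n,n)$, and $Z$ is a limit of general members $Z_t$ of $S_{(2n,n)}$. Let
$Y_t\subseteq Z_t$ be the subscheme with lengths 2 and 1 at the two points. By the first
case, $(Y_t,Z_t)\in\Lambda$. Hence the limit $Y'$ of $Y_t$ satisfies $(Y',Z)\in\Lambda$.
It is punctual of length 3, and $I_{Y'}\subset(x,y^2)$. If $Y'=Y$, we are done.
Otherwise $I_{Y'}$ contains an element with linear part $x$, and so
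$x^n\in I_Z+(x,y)^{n+1}$.

This argument applies to each nonzero linear form in place of $x$. So we are left with
the case where the $n$-th powers of all linear forms lie in $I_Z+(x,y)^{n+1}$. Then
$(x,y)^n\subseteq I_Z$ by Nakayama's lemma. By the first case, $(Y'',Z)\in\Lambda$ for
every punctual curvilinear $Y''$ of length 3. As $(x,y)^2$ is the limit of
$(y^2-tx,xy,x^2)$, we get $(Y,Z)\in\Lambda$.
\end{proof}

\begin{subsct}
{\it Curvilinear ideals.} We call a fractional ideal \emph{curvilinear} if it is
isomorphic to the ideal of a curvilinear subscheme of $\operatorname{Spec}A$, possibly
empty.
\end{subsct}

\begin{proposition}\label{basic}
Let $A$ be planar. Every ideal admissible for $I$ is a limit power of $I$ in each of the
following cases:
\begin{enumerate}
\item $I$ is curvilinear;
\item $I\cong\m^2$;
\item $A$ has multiplicity at most $3$, and $I$ is generated by two elements.
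\end{enumerate}
\end{proposition}

\begin{proof}
In the first two cases, take for $I$ the indicated ideal of $A$. Admissible ideals are
then contained in $A$, so Lemma \ref{equiv} and Proposition~\ref{curv} apply.

We show that (3) implies (1). Write $A=k[[x,y]]/(f)$ and assume $I$ is not principal.
Then $I$ is the cokernel of a $2\times2$ matrix with entries in $(x,y)$ and determinant
$f$. Some entry has order 1, and the matrix has rank 1 along each branch of $f$. Replace
the first column by a general $k$-linear combination of the columns, with entries $p,q$.
Then $p$ or $q$ has order 1, and they do not both vanish on a branch. Sending the two
generators to $q$ and $-p$ defines a surjection $I\to(p,q)A$ of fractional ideals, hence
an isomorphism.
\end{proof}

\section{Unibranch points}\label{uni}

\begin{subsct}\label{jac}
{\it Compactified Jacobians.} Let $A$ be planar and singular. Identify $\wt A$ with the
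product of the completions of $\mathbb P^1$ at finitely many points. The rational
functions whose expansions lie in $A$ form the local ring at the only singular point $P$
of an integral rational curve $X$. It has arithmetic genus $\delta$, and
$\widehat\O_{X,P}=A$.

The compactified Jacobian of $X$, in any degree, is projective and irreducible of
dimension $\delta$; see \cite{AIK} or \cite{Re}. For $j>2\delta-2$, the Abel map
$Y\mapsto\I_{Y/X}$ from $\Hilb^j(X)$ to it is smooth, with fibers
$\mathbb P^{j-\delta}$; see \cite{AK}, Thm.~8.4.

For any $j$, the Abel map has finite fibers on the locus of subschemes supported at $P$.
Indeed, isomorphic ideals in this locus differ by a rational function whose zeros and
poles lie above $P$ and have bounded orders. Therefore:

\smallskip
\emph{The ideals of $A$ of a given colength form a family of dimension at most $\delta$,
and the nonprincipal ones a family of dimension at most $\delta-1$.}
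\end{subsct}

\begin{lemma}\label{auto}
Assume $\wt A=k[[\tau]]$ and $n\geq2\delta$. If $I$ is not principal, each fractional
ideal $J$ of index $n\ind I$ is admissible for $I$.
\end{lemma}

\begin{proof}
If $g\in J$ has minimum order $\nu$, then $gA\subseteq J\subseteq\tau^\nu\wt A$. Thus
$\nu\geq\ind J$, with equality only if $J$ is principal. So
\begin{equation}\label{val}
J\subseteq\tau^{\ind J}\wt A\quad\text{and}\quad I\subseteq\tau^{\ind I+1}\wt A.
\end{equation}
Apply the first inclusion to $J^*$ and dualize. As $(A:\wt A)=\tau^{2\delta}\wt A$, we
get
$$
J\supseteq\tau^{\ind J+2\delta}\wt A\supseteq\tau^{n\ind I+n}\wt A\supseteq I^n.
$$
The same argument for $I^*$ and $J^*$ gives $(I^*)^n\subseteq J^*$.
\end{proof}

\begin{proposition}\label{unibranch}
Let $A$ be planar and unibranch, and $n\geq2\delta$. If $I$ is not principal, each
fractional ideal $J$ of index $n\ind I$ is a limit power of $I$.
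\end{proposition}

\begin{proof}
Let $X$ be as in Subsection \ref{jac}, and $\tau$ a coordinate on $\mathbb P^1$
vanishing above $P$. Let $B\subset k[\tau]$ be the coordinate ring of $X-\{\infty\}$. We
may assume that $I$ defines a subscheme $Y\subset X$ of length $j>2\delta-2$ supported at
$P$. By Lemma \ref{auto}, $J$ defines a subscheme $Z$ too. Let $J_0\subset B$ be its
ideal.

The Jacobian of $X$ is affine, so its complement in the compactified Jacobian has pure
codimension 1. Thus the subschemes that are not Cartier divisors form a locus of pure
dimension $j-1$ in $\Hilb^j(X)$. Take a component through $Y$. Its general member is
$Y'\sqcup D$, with $Y'$ of length $i\geq1$ supported at $P$, and $D$ a divisor of degree
$e:=j-i$ on the smooth locus. So $Y'$ varies in a family of dimension at least $i-1$. By
\eqref{dimS}, the punctual subschemes of the plane of length $i$ that are not curvilinear
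form a family of dimension at most $i-2$. Hence the general $Y'$ is curvilinear.

We get a smooth affine curve $T$, a point $o\in T$, and a family $Y_t$ in $X-\{\infty\}$
with $Y_o=Y$, such that $Y_t=Y'_t\sqcup D_t$ is curvilinear and not Cartier for
$t\neq o$. Let $g_t\in k[\tau]$ be the monic equation of $D_t$. Its roots tend to 0, so
it extends over $T$ with $g_o=\tau^e$. Put
$$
J_t:=(g_t/\tau^e)^nJ_0.
$$
Let $t\neq o$. Away from $P$, the module $J_t$ is the ideal of $nD_t$. At $P$ it has
index $ni$, so it is admissible for the ideal of $Y'_t$, by Lemma \ref{auto}. Thus
$J_t\subseteq B$. It follows that multiplication by $(g_t/\tau^e)^n$ maps $J_0\ox\O_T$
into $B\ox\O_T$, injectively on each fiber. So the $J_t$ define a finite flat family
$Z_t\supseteq Y_t$, with $Z_o=Z$.

Two elements of $B$ generating the maximal ideal at $P$ give a map to the plane. It
embeds $Z$, and hence $Z_t$ for $t$ near $o$. For such $t\neq o$, Proposition \ref{curv}
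gives $(Y_t,Z_t)\in\Lambda$. So $(Y,Z)\in\Lambda$, and Lemma \ref{equiv} applies.
\end{proof}

\section{Triple points}\label{triple}

\begin{subsct}\label{covers}
{\it Triple covers of the line.} Let $U_d$ be the variety of polynomials
$$
f=y^3+a_1(x)y^2+a_2(x)y+a_3(x),\qquad\deg a_i\leq id,
$$
whose discriminant has degree $6d$. It is smooth of dimension $6d+3$. Put
$A_f:=k[x,y]/(f)$ and $C_f:=\operatorname{Spec}A_f$. Let $\delta(f)$ be the sum of the
delta invariants of $C_f$. The closures of the $C_f$ in the $d$-th Hirzebruch surface
are smooth at infinity, so $\delta(f)$ is upper semicontinuous.

The Tjurina algebra $A_f/(f_x,f_y)$ has dimension at most $2\delta(f)$. So it is spanned
by the $x^iy^l$ with $i<2\delta(f)$ and $l\leq2$. Thus, if $d\geq2\delta(f)$, the family
over $U_d$ is versal for the singularities of $C_f$. In the base of a versal deformation
of planar curve singularities, the $\delta$-constant locus has codimension $\delta$; see
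\cite{Te} or \cite{DH}. Therefore, for $0\leq e\leq d/2$:

\smallskip
\emph{The locus in $U_d$ where $\delta(f)=e$ has codimension at least $e$. The locus
where, in addition, $C_f$ has a singular point on $\Sigma$ has codimension at least
$e+1$.}
\smallskip

The second assertion holds because translations in $x$ preserve the first locus, and
only finitely many translates of a given $C_f$ are singular on $\Sigma$.
\end{subsct}

\begin{subsct}\label{lattices}
{\it Lattices.} A \emph{lattice} is a free $k[x]$-submodule of rank 3 of
$A_f\ox_{k[x]}k(x)$. The $y$-stable lattices are the fractional ideals of $A_f$. The
coefficient of $y^2$ in a product is a perfect pairing on $A_f$, and the dual $J^*$ of a
fractional ideal is its dual lattice for this pairing.

Call a fractional ideal $J$ \emph{scalar} if $y$ acts on $J/xJ$ as a scalar $c$. If $J$
is not scalar, it is generated by two elements at each point of $\Sigma$. If it is, then
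$y':=(y-c)/x$ acts on $J$. So $f=x^3f'(x,y')$ with $f'\in U_{d-1}$, and $J$ is a
fractional ideal of $A_{f'}$. Now $A_{f'}$ has basis $1,y',y'^2$, and $A_f$ has basis
$1,xy',x^2y'^2$. Hence $\delta(f')=\delta(f)-3$. Also, the conductor of $A_{f'}$ in $A_f$
is $x^2A_{f'}$, which is the square of the ideal of the point $(0,c)$ in $A_f$.

Two lattices $J,J'$ are \emph{neighbors} if $J/(J\cap J')$ and $J'/(J\cap J')$ are both
isomorphic to $k[x]/(x)$. In this case the images of $xJ$ and $J\cap J'$ form a complete
flag in $J'/xJ'$. If $e_1,e_2,e_3$ is a basis of $J'$, the neighbors with flag
$\langle e_3\rangle\subset\langle e_2,e_3\rangle$ are the
$$
\langle xe_1,\ e_2,\ x^{-1}e_3+\gamma e_1\rangle,\qquad\gamma\in k.
$$
So the neighbors of $J'$ form a variety of dimension 4, a bundle of affine lines over
the flag variety. Its closure among lattices is obtained by adding $J'$.

If $J'$ is $y$-stable, the $y$-stable neighbors are locally given by four equations.
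Indeed, change the basis so that $\gamma=0$, and let $(y_{il})$ be the matrix of $y$.
The conditions are $x\mid y_{12}$, $x\mid y_{23}$ and $x^2\mid y_{13}$.
\end{subsct}

\begin{proposition}\label{three}
Let $A$ be planar of multiplicity at most $3$. For each fractional ideal $I$, every
ideal admissible for $I$ is a limit power of $I$.
\end{proposition}

\begin{proof}
The multiplicity bounds the number of generators of $I$. So, by
Proposition~\ref{basic}, we may assume it is 3. We may also assume that $I\subseteq A$,
of colength $j$. Suppose that some admissible ideal is not a limit power. We shall
deform this counterexample to one that contradicts Proposition \ref{basic}.

\smallskip
\emph{Step 1: an adjacent limit power.} By Lemma \ref{equiv}, limit powers exist. Choose
a limit power $J'$, and an admissible $J$ that is not one, with $J'/(J\cap J')$ of
minimum length. This length is 1. Indeed, let $M\subset J'$ be a submodule of colength 1
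containing $J\cap J'$, and let $M'\subseteq J$ contain $J\cap J'$ with colength 1. Then
$J'':=M+M'$ has the same index as $J$ and lies between $J\cap J'$ and $J+J'$. So it is
admissible. If the length exceeded 1, we could lower it by replacing one of $J,J'$ with
$J''$.

\smallskip
\emph{Step 2: a parameter space.} By Weierstrass preparation, $A$ is defined by a cubic
in $y$ congruent to $y^3$ modulo $x$. By finite determinacy, we may change its
coefficients by multiples of a high power of $x$. So, by Bertini's theorem, for some
$d>2\delta$ there is $f_0\in U_d$ such that the origin is the only singular point of
$C_{f_0}$, with complete local ring $A$. Let $U\subseteq U_d$ be the open subset where
$\delta(f)\leq\delta$, and put $m:=\dim U+j$.

Let $\Gamma\subset U\times\Lambda$ consist of the $(f,Y,Z')$ with $f\in I_{Z'}$. It is
locally given by $nj$ equations, so its components have dimension at least $m$. From now
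on, $I$ and $J'$ denote the ideals of $Y$ and $Z'$ in $A_f$. By Lemma~\ref{equiv} and
Proposition \ref{necessary}, $J'$ is admissible for $I$ at every point of $C_f$.

Let $D$ be the reduced scheme of quadruples $(f,Y,Z',J)$ such that $(f,Y,Z')\in\Gamma$,
the lattice $J$ is a $y$-stable neighbor of $J'$, and
\begin{equation}\label{bad}
J\text{ is not the ideal of any }Z\text{ with }(f,Y,Z)\in\Gamma.
\end{equation}
The last condition is open. So, by Subsection \ref{lattices}, all components of $D$ have
dimension at least $m$. Step 1 gives a point $p\in D$ above $f_0$.

\smallskip
\emph{Step 3: the fiber of $D$ over $(f,Y)$ has dimension at most $\delta(f)$.} Fix $J$
as well. The fiber of $\Gamma$ over $(f,Y)$ is complete, and does not contain $J$, by
\eqref{bad}. So the neighbors $J'$ of $J$ in that fiber form a complete scheme. Lying in
a bundle of affine lines, this scheme is finite over the variety of flags in $J/xJ$. Its
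image consists of $y$-stable flags. These are finite in number if $J$ is invertible,
since $y$ then has a cyclic vector in $J/xJ$. They form a family of dimension at most 1
if $J$ is not scalar, and of dimension 3 if it is.

Now let $J$ vary. The $xJ$ are ideals of $A_f$ of fixed colength, defining subschemes
supported in a fixed finite set. By Subsection \ref{jac}, they form a family of dimension
at most $\delta(f)$, and the noninvertible ones a family of dimension at most
$\delta(f)-1$. The scalar ones are ideals of $A_{f'}$, so form a family of dimension at
most $\delta(f)-3$. In each case the total is at most $\delta(f)$.

\smallskip
\emph{Step 4: two small loci.} By \eqref{dimS}, the subschemes of length $j$ of a reduced
plane curve form a family of dimension at most $j$, and those meeting the singular locus
a family of dimension at most $j-1$.

Let $D_1\subseteq D$ be the locus where $C_f$ has a singular point on $\Sigma$. By
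Subsection \ref{covers} and Step 3, its part with $\delta(f)=e$ has dimension at most
$$
(\dim U-e-1)+j+e=m-1.
$$
So $D-D_1$ is dense in $D$.

Let $D_2\subseteq D$ be the locus where $I$ is scalar, but is not isomorphic at $(0,c)$
to the square of the maximal ideal. There $I$ is an ideal of both $A_f$ and $A_{f'}$, so
it lies in the conductor. Thus $I=x^2I'$, for an ideal $I'\subseteq A_{f'}$ of colength
$j-3$. By assumption, $I'$ is not invertible at some point with $x=0$, and $C_{f'}$ must
be singular there. Count the parameters for $c$, for $f'$, for $I'$ and for the fiber in
Step 3. The part of $D_2$ with $\delta(f)=e$ has dimension at most
$$
1+\big(\dim U-6-(e-3)-1\big)+(j-4)+e=m-7.
$$

\smallskip
\emph{Step 5: imposing admissibility.} Since $I^n\subseteq J'$ and
$(I^*)^n\subseteq J'^*$ at all points of the reduced scheme $D$, taking $n$-th powers
defines maps
$$
s\colon\frac I{xI}\longrightarrow\frac{J'}{J\cap J'}\qquad\text{and}\qquad
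s^*\colon\frac{I^*}{xI^*}\longrightarrow\frac{J'^*}{J^*\cap J'^*}.
$$
Each is a homogeneous polynomial map of degree $n$ from a bundle of rank 3 on $D$ to a
bundle of rank 1. Both vanish at a point of $D$ if and only if
\begin{equation}\label{incl}
I^n\subseteq J\quad\text{and}\quad(I^*)^n\subseteq J^*.
\end{equation}
In particular, they vanish at $p$.

Off $D_1$, the ideal $I$ is invertible and $J'=I^n$ along $\Sigma$. There $s$ is the
$n$-th power of a linear form, namely, of the evaluation at the point supporting
$J'/(J\cap J')$. Likewise for $s^*$. The $n$-th powers of linear forms in three variables
form a closed irreducible cone $E$ of dimension 3. As $D-D_1$ is dense, trivializing the
bundles near $p$ turns $(s,s^*)$ into a morphism to $E\times E$. Its fiber through $p$
has dimension at least $m-6$. So there is a point $(f,Y,Z',J)\in D-D_2$ satisfying
\eqref{incl}.

At this point, $J$ is an ideal of $A_f$, defining a subscheme $Z$. It agrees with $J'$
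off $\Sigma$. It also agrees with $J'$ at the smooth points of $C_f$, where both equal
$I^n$. As $f(0,y)$ is a cubic, $C_f$ has at most one singular point $Q$ on $\Sigma$. So
$J$ and $J'$ differ only at $Q$, and have the same index there. Thus $J$ is admissible
for $I$ at $Q$. Since we are off $D_2$, the ideal $I$ is at $Q$ either generated by two
elements or isomorphic to the square of the maximal ideal. By Proposition \ref{basic} and
Lemma \ref{equiv}, the component of $(Y,Z)$ at $Q$ lies in $\Lambda$. The other
components are those of $(Y,Z')$. So $(Y,Z)\in\Lambda$, contradicting \eqref{bad}.
\end{proof}

\section{Limits of Weierstrass divisors}\label{limits}

\begin{subsct}\label{wronsk}
{\it Weierstrass schemes.} Let $C$ be a Gorenstein curve, $\I$ a torsion-free, rank-1
sheaf on $C$, and $\epsilon\colon V\to\Gamma(C,\I)$ a linear map, with $\dim V=r+1\geq1$.
Assume that the generalized linear system $(\I,\epsilon)$ is \emph{strongly
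nondegenerate}: no nonzero element of $V$ gives a section vanishing on a component of
$C$. From now on, $n:=r+1$.

Let $P\in C$ and $A:=\widehat\O_{C,P}$. Identify the completion of $\I_P$ with a
fractional ideal $I$, and let $f_0,\dots,f_r\in I$ correspond to a basis of $V$. Let
$\mu$ generate the dualizing sheaf $\omega_C$ at $P$, and put $\partial f:=df/\mu$. The
Wronskian $w:=\det(\partial^if_l)$ is a unit of $K$, and $w\in I^n$ by \cite{EN}, 6.2.

The \emph{Weierstrass cycle} $R(\I,\epsilon)$ has multiplicity $\ind wA-n\ind I$ at $P$,
and the \emph{intrinsic Weierstrass scheme} $Z(\I,\epsilon)$ has ideal $w(I^n)^*$ there;
see \cite{EN}, 4.3 and 6.4. We define the \emph{outer Weierstrass scheme}
$Z^+(\I,\epsilon)$ by the ideals $w(I^*)^n$. Its sheaf of ideals is the image of the map
$$
\mathcal Hom(\I,\O_C)^{\ox n}\ox\omega_C^{\ox-\binom n2}\longrightarrow\O_C
$$
given by the Wronskian. Where $\I$ is invertible, the two schemes coincide.

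The ideal at $P$ of a finite subscheme $W\subset C$ can be written as $wJ_W^*$ for a
unique fractional ideal $J_W$. By duality, the conditions
\begin{equation}\label{cond}
[W]=R(\I,\epsilon),\qquad Z(\I,\epsilon)\subseteq W,\qquad W\subseteq Z^+(\I,\epsilon)
\end{equation}
are equivalent at $P$, one by one, to the conditions \eqref{admeq} on $J_W$.
\end{subsct}

\begin{subsct}\label{degen}
{\it Degenerations.} A \emph{degeneration} to $(\I,\epsilon)$ is a flat, projective
family of curves over $k[[t]]$ with special fiber $C$, together with a family of strongly
nondegenerate generalized linear systems along it, as in \cite{EN}, 8.1. We require the
latter to restrict to $(\I,\epsilon)$ on $C$, and its sheaf to be invertible on the
generic fiber. The \emph{limit Weierstrass scheme} $W$ is the special fiber of the closure
of the Weierstrass divisor of the generic fiber. Other discrete valuation rings with
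residue field $k$ give nothing new, as they may be completed.

Completing at $P$ we obtain a deformation $(\bA,\bI)$ of $(A,I)$, and \emph{$J_W$ is the
limit power along it}; see \cite{EN}, Thm.~8.4 and Rmk.~8.5. Indeed, the Wronskian of the
family lies in $\bJ$, so it defines a map $\Hom(\bJ,\bA)\to\bA$. Modulo $t$ this is the
injection $w\colon J^*\to A$. So its image defines a flat subscheme, with the Weierstrass
divisor as generic fiber and with special fiber given by $wJ^*$.

The \emph{Petri map} of $(\I,\epsilon)$ is the natural map
$$
V\ox\Hom(\I,\omega_C)\longrightarrow\Gamma(C,\omega_C).
$$
By duality, it is injective if and only if the cup product
\begin{equation}\label{cup}
H^1(C,\O_C)\longrightarrow\Hom(V,H^1(C,\I))
\end{equation}
is surjective.
\end{subsct}

\begin{lemma}\label{global}
Assume that $C$ is locally planar and that the Petri map of $(\I,\epsilon)$ is injective.
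Given a smoothing of $(A,I)$ at each singular point of $C$, there is a degeneration to
$(\I,\epsilon)$ with smooth generic fiber inducing all of them.
\end{lemma}

\begin{proof}
As $C$ is a reduced local complete intersection of dimension 1, any deformations of the
complete local rings at its singular points come from a formal deformation of $C$; see
\cite{DM}, Prop.~1.5, and its proof. Since $H^2(C,\O_C)=0$, invertible sheaves lift to all
orders. So the formal deformation is the completion of a projective family $\mathcal C$
over $k[[t]]$. Its generic fiber is smooth, because a singular point of it would
specialize to a singular point of $C$.

Write $\I=\I_{Y/C}\ox\L$, with $\L$ invertible and $Y$ supported at the singular points.
By Subsection \ref{limpow}, the given smoothings extend $Y$ to a subscheme
$\mathcal Y\subset\mathcal C$, finite and flat over $k[[t]]$.

Suppose that $\L$ has been lifted modulo $t^i$, and that $\epsilon$ has been lifted to the
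tensor product of this lifting with $\I_{\mathcal Y/\mathcal C}$. Lift the invertible
sheaf modulo $t^{i+1}$. The obstruction to lifting $\epsilon$ with it lies in
$\Hom(V,H^1(C,\I))$. Twisting the lifted sheaf by a cocycle $1+t^i\xi$ changes the
obstruction by the image of $\pm\xi$ under \eqref{cup}. So we can make the obstruction
vanish.

By Grothendieck's existence theorem and the theorem on formal functions, the resulting
formal sheaf and sections come from $\mathcal C$. The system on the geometric generic
fiber is strongly nondegenerate. Indeed, a nonzero element vanishing on a component would,
after rescaling, specialize to such an element of $V$.
\end{proof}

\begin{theorem}\label{main}
Let $C$ be a Gorenstein curve over an algebraically closed field of characteristic zero,
and $(\I,\epsilon)$ a strongly nondegenerate generalized linear system of rank $r$ on $C$.
Then every limit Weierstrass scheme $W$ of $(\I,\epsilon)$ satisfies
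\begin{equation}\label{maineq}
[W]=R(\I,\epsilon)\quad\text{and}\quad
Z(\I,\epsilon)\subseteq W\subseteq Z^+(\I,\epsilon).
\end{equation}
Conversely, assume that $C$ is locally planar, that the Petri map is injective, and that
each singular point $P$ of $C$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $P$ has multiplicity at most $3$;
\item[(b)] $\I$ is curvilinear at $P$;
\item[(c)] $P$ is unibranch, with delta invariant $\delta_P$, and $r\geq2\delta_P-1$.
\end{enumerate}
Then every subscheme $W$ satisfying \eqref{maineq} is the limit Weierstrass scheme of a
degeneration with smooth generic fiber.

At a double point, the second inclusion in \eqref{maineq} follows from the other two
conditions. At a point as in {\rm(c)} where $\I$ is not invertible, both inclusions follow
from the equality of cycles.
\end{theorem}

\begin{proof}
If $W$ is a limit Weierstrass scheme, then $J_W$ is a limit power at each point, by
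Subsection \ref{degen}. It is admissible by Proposition \ref{necessary}, and this is
\eqref{cond}.

Conversely, if $W$ satisfies \eqref{maineq}, then $J_W$ is admissible at each point. At
each singular point it is a limit power, by Proposition \ref{three} in Case~(a), by
Proposition \ref{basic} in Case (b), and by Proposition \ref{unibranch} in Case (c).
(Points where $\I$ is invertible fall under (b).) By Lemma \ref{equiv}, it is the limit
power along a smoothing. Lemma \ref{global} gives a degeneration inducing these
smoothings. Its limit Weierstrass scheme agrees with $W$ at the singular points by
construction, and at the smooth points because the cycles agree.

The last two assertions are Lemmas \ref{double} and \ref{auto}.
\end{proof}

\begin{remark}\label{rmk}
Keep the hypotheses of the converse. Let $P$ be as in (c), with $\I$ not invertible at
$P$, and let $\rho$ be the multiplicity of $R(\I,\epsilon)$ at $P$. The ideals at $P$ of
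the limit Weierstrass schemes are all the fractional ideals of index $\rho$. By
\eqref{val}, their sum is $\tau^\rho\wt A$. So the largest subscheme contained in all the
limits has length $\rho-\delta$ at $P$. In contrast, by \eqref{val} again, the length of
$Z(\I,\epsilon)$ at $P$ is at most $\rho+\delta-r-1$, which is smaller as soon as
$r\geq2\delta$.

For the last assertion of the theorem, the bound on $r$ is sharp. Let $A$ be any singular
unibranch planar ring, and $2\leq n<2\delta$. Take $I:=\m^*$, which is contained in
$\wt A$ and has index $-1$. There is $g\in\wt A-A$ of order $n$. Then $J:=g^{-1}A$ has
index $-n$. It does not contain $I$, as $g\notin\m$, and so does not contain $I^n$. On the
other hand, $w\in\tau^{2\delta}\wt A\subset J$, because $\partial$ is a multiple of
$\tau^{2\delta}d/d\tau$. So $wJ^*$ defines a subscheme of the right length that does not
contain $Z(\I,\epsilon)$ at $P$.
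\end{remark}

\begin{example}\label{example}
Let $n\geq2$, and let $Y$ and $Z$ be the punctual subschemes with ideals
$$
I_Y:=(x,y)^3\quad\text{and}\quad I_Z:=(x^{3n},x^2y,xy^2,y^{3n}).
$$
They have lengths 6 and $6n$, and $I_Y^n\subseteq I_Z\subseteq I_Y$. Let $A$ be an
ordinary singularity of multiplicity $\ell\geq3$. Choose coordinates in which two of its
branches are the axes. Then its equation lies in $I_Z$, so $Y$ and $Z$ give ideals
$I=\m^3$ and $J$ of $A$. They satisfy the first two conditions in \eqref{admeq}.

Let $\tau\in\wt A$ have order 1 on each branch. The conductor of $A$ is
$\tau^{\ell-1}\wt A$, so $I^*$ contains $A+\tau^{\ell-4}\wt A$. The latter has index $-6$,
so
$$
I^*=A+\tau^{\ell-4}\wt A.
$$

Let $\ell=3$. Then $I^*=\tau^{-1}\wt A$, and the third condition reads
$J\subseteq\tau^{n+2}\wt A$. It fails, because $x^2y$ has order 3 on the third branch. So
$J$ is not a limit power. By Lemma \ref{equiv}, $(Y,Z)\notin\Lambda$.

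Let $\ell\geq4$. Then $I^*$ is a ring, so $(I^*)^n=I^*\subseteq J^*$, and $J$ is
admissible. But $(Y,Z)\notin\Lambda$, so $J$ is not a limit power, by Lemma \ref{equiv}
again.

Now let $C$ be the integral curve associated to $A$ in Subsection \ref{jac}. Let $\I$ be
$\I_{Y/C}$ twisted by an invertible sheaf of high degree, so that $H^1(C,\I)=0$. Let $V$
be any space of sections of dimension $n$. Since $w\in I^n\subseteq J$, there is a
subscheme $W$ with ideal $wJ^*$ at the singular point and equal to $Z(\I,\epsilon)$
elsewhere. It is not a limit Weierstrass scheme. Yet it satisfies the two conditions of
\cite{EN}, Thm.~8.4, and for $\ell\geq4$ it satisfies all of \eqref{maineq}.
\end{example}

\end{document}
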